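\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\al}{\alpha}
\newcommand{\ba}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\JK}{JK}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\Res}{Res}

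\title{Multilateral Macdonald functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Schlosser's orthogonality theorem for the bilateral
$q$-ultraspherical functions from rank one to arbitrary rank, and thereby
solve the higher-rank problem that he posed. We construct symmetric
meromorphic functions of $r$ variables, depending on two parameters $\ba$ and
$\ga$, which are joint eigenfunctions of the Macdonald operators. They reduce
to the bilateral $q$-ultraspherical functions for $r=2$ and to Macdonald
polynomials for $\ga=1,q,q^2,\dots$. For generic parameters we prove that they
are orthogonal with respect to Schlosser's deformed Macdonald weight,
completed by an explicit aggregate of Jeffrey--Kirwan residues, and we evaluate
their norms in product form. For dominant indices and $|\ba\ga|<1$ the
aggregate converges absolutely.
\end{abstract}

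\maketitle

\section{Introduction}\label{sec:intro}

The continuous $q$-ultraspherical polynomials, whose orthogonality is due to
Askey and Ismail \cite{AI}, can be generalized in at least two directions.
Increasing the number of variables leads to the Macdonald polynomials
\cite[Ch.~VI]{Mac}. Extending the defining sum over all integers leads to the
bilateral $q$-ultraspherical functions
\begin{equation*}
C_n\big((\zeta+\zeta^{-1})/2;\ba,\ga\,|\,q\big)=\sum_{k\in\Z}
\frac{(\ba;q)_k(\ba;q)_{n-k}}{(q\ga;q)_k(q\ga;q)_{n-k}}\,\zeta^{n-2k}
\end{equation*}
of Schlosser \cite{S}. His main theorem \cite[Thm.~7.1]{S} says that these
functions are orthogonal for a functional made up of an integral and an
infinite sum of residues.

In \cite[Sec.~10]{S} he conjectured that the two generalizations can be
combined. He proposed the weight
\begin{equation}\label{weight}
\Delta(z)=\prod_{1\le i\ne j\le r}
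\frac{(z_i/z_j,q\ga z_i/\ba z_j;q)_\infty}
{(\ba z_i/z_j,qz_i/\ba z_j;q)_\infty},
\end{equation}
and asked for symmetric functions, indexed by dominant $\la\in\Z^r$, which
become shifted Macdonald polynomials at $\ga=1,q,q^2,\dots$ and are orthogonal
for an integral against $\Delta$ plus a residue aggregate. He singled out three
tasks: to find the commuting difference operators, to prove their
self-adjointness, and to make the aggregate explicit.

In this paper we carry out these tasks for every $r$. We define the
\textit{multilateral Macdonald functions} $\B_\la(z;\ba,\ga\,|\,q)$ as sums of
$r!$ Noumi--Shiraishi series \cite{NS} with theta function coefficients. The
difference operators turn out to be Macdonald's, with parameter $t=\ba/\ga$.
The aggregate is a sum, over the intersections of the polar hypersurfaces, of
integrals of Jeffrey--Kirwan residues. Our main result,
Theorem~\ref{thm:orth}, states that for generic parameters with
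$|q\ga/\ba|<1$, and for a range of indices which includes all dominant ones
when $|\ba\ga|<1$, this sum converges absolutely and
\begin{equation*}
\ip{\B_\la}{\B_\mu}_{\ba,\ga}=\delta_{\la,\mu}\prod_{i<j}
\frac{(s_{ij},qs_{ij};q)_\infty}{(\ba s_{ij}/\ga,q\ga s_{ij}/\ba;q)_\infty},
\qquad s_{ij}=q^{\la_i-\la_j}(\ba\ga)^{j-i}.
\end{equation*}
As in \cite{S}, the remaining indices in $\Z^r$ are reached by meromorphic
continuation of the aggregate. The case $r=2$ is Schlosser's theorem, and at
$\ga=1$ the right-hand side is Macdonald's norm.

Several earlier works are close to ours. In rank one, Koelink and Stokman
\cite{KS} multiplied the Askey--Wilson weight by a quotient of theta
functions, obtained infinitely many mass points, and proved orthogonality
relations for a discrete family of Askey--Wilson functions. They anticipated a
version for root systems. Weyl group sums of basic Harish-Chandra series
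\cite{Ch,vMS} with theta function coefficients occur in Stokman's $c$-function
expansion \cite{St2} of Cherednik's global spherical function. For polynomials
in several variables, partly discrete orthogonality measures were derived by
Stokman \cite{St1}, and integrals over shifted tori for $t$ a negative power
of $q$ by Chalykh and Etingof \cite{CE}. We know of no earlier orthogonality
relation for \eqref{weight} with $r\ge3$ and generic $\ga$.

Our aggregate is modelled on the residue calculus of Heckman and Opdam
\cite{HO,O}. From there we also take the idea that only exponents in the
positive root cone survive in a residue. The norms are computed from a Pieri
formula, as has been done for polynomials (cf.\ \cite{vD}). The new difficulty
is that infinitely many residues occur, while the integrand grows
exponentially. We overcome it by a bound for the coefficients of the
Noumi--Shiraishi series that is uniform over all Weyl chambers, and by a
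truncation of the series that respects the cancellation of apparent poles.

Section~\ref{sec:pre} collects the known results that we use, and
Section~\ref{sec:NS} adds three facts about the Noumi--Shiraishi function. The
functions $\B_\la$ are introduced in Section~\ref{sec:B} and the residue
functional in Section~\ref{sec:res}. Section~\ref{sec:orth} is devoted to the
orthogonality relations, and Section~\ref{sec:outlook} to some questions that
remain open.

As in \cite{GR}, a slash governs the whole product that follows it, so that
$qz_i/\ba z_j$ means $qz_i/(\ba z_j)$.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We fix $r\ge2$ and $0<|q|<1$, and use the notation of \cite{GR} for
$q$-shifted factorials. The function $\vt(y)=(y,q/y;q)_\infty$ satisfies
\begin{equation}\label{theta}
\vt(q^ky)=(-y)^{-k}q^{-\binom k2}\vt(y),\qquad k\in\Z.
\end{equation}
Throughout, $\ba,\ga\in\C^*$ and
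\begin{equation*}
t=\ba/\ga,\qquad |q/t|<1.
\end{equation*}
We call $(\ba,\ga)$ \textit{generic} if
\begin{equation}\label{generic}
\ba^a\ga^b\notin q^\Z\quad\text{for all $(a,b)\in\Z^2\setminus\{(0,0)\}$ with
$|a|,|b|\le r$}.
\end{equation}
This implies $\ba^at^b\notin q^\Z$ for $0<|a|+|b|\le r$. Genericity is assumed
unless $\ga$ is specialized. Section~\ref{sec:NS} and
Subsections~\ref{ss:def}--\ref{ss:growth} only need $t\notin q^\Z$ and the
finiteness of the expressions involved.

Let $\ep_1,\dots,\ep_r$ be the standard orthonormal basis of $\R^r$, and
$\ep_I=\sum_{i\in I}\ep_i$. Let $R=\{\ep_i-\ep_j:i\ne j\}$, and write $\al>0$
if $\al=\ep_i-\ep_j$ with $i<j$. The simple roots $\al_i=\ep_i-\ep_{i+1}$
generate the lattice $Q$ and the monoid $Q^+$. We put
$\rho=\frac12\sum_{\al>0}\al$. The symmetric group $W$ permutes the
coordinates of $\R^r$ and of $T=(\C^*)^r$, and $\sigma_\al\in W$ is the
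transposition belonging to $\al$. The unit torus in $T$ is $\T^r$. Integrals
over compact tori and their cosets are taken with the invariant probability
measure. We set
\begin{equation*}
z^*=(1/z_r,\dots,1/z_1),\qquad\la^*=(-\la_r,\dots,-\la_1),\qquad
\Log y=\frac{\log|y|}{\log|q|},
\end{equation*}
and apply $\Log$ to vectors coordinatewise. Thus
$|z^\nu|=|q|^{\ip\nu{\Log z}}$.

Let $\mathcal A=q^\Z\ba^{-1}\cup q^\Z t$. A \textit{wall} is a hypersurface
\begin{equation*}
H_{\al,a}=\{z\in T:z^\al=a\},\qquad\al\in R,\quad a\in q^\Z\cup\mathcal A.
\end{equation*}
It is a \textit{mirror} if $a\in q^\Z$, and a \textit{polar wall with root
$\al$} if $a\in\mathcal A$. By \eqref{generic}, no wall is of both kinds, and
a polar wall determines its root. A subset of $T$ is \textit{safe} if it lies
in $q^{\Z^r}K$ for a compact set $K$ that meets no wall.

We write $f\asymp g$ if $f/g$ is bounded above and below by positive
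constants, and $x_+=\max(x,0)$. Counting the large factors shows that
\begin{equation}\label{size}
\left|\frac{(au;q)_\infty}{(bu;q)_\infty}\right|\asymp|a/b|^{(-\Log u)_+}
\end{equation}
for $u\in q^\Z K$, if $K\subset\C^*$ is compact and disjoint from
$q^\Z a^{-1}\cup q^\Z b^{-1}$.

\subsection{Macdonald polynomials}

The Macdonald operators are
\begin{equation*}
(\mathcal D_kf)(z)=t^{\binom k2}\sum_{|I|=k}A_I(z)f(q^{\ep_I}z),\qquad
A_I(z)=\prod_{i\in I,\,j\notin I}\frac{1-tz_i/z_j}{1-z_i/z_j},
\end{equation*}
for $1\le k\le r$. They commute. The monic Macdonald polynomials
$P_\la(z;q,t)$, with $\la\in\Z^r$ dominant, form a joint eigenbasis of the
symmetric Laurent polynomials. The eigenvalues are the elementary symmetric
functions $e_k(s)$ of $s_i=q^{\la_i}t^{r-i}$. By
\cite[Ch.~VI, Eq.~(6.11)]{Mac},
\begin{equation}\label{eval}
P_\la(1,t,\dots,t^{r-1};q,t)=t^{\sum_i(i-1)\la_i}\prod_{i<j}
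\frac{(s_i/s_j,t^{j-i+1};q)_\infty}{(ts_i/s_j,t^{j-i};q)_\infty}.
\end{equation}

\subsection{The Noumi--Shiraishi function}

For an array $\theta=(\theta_{ij})_{1\le i<j\le r}$ of nonnegative integers,
put
\begin{equation}\label{ctheta}
c(\theta;z)=\prod_{k=2}^r\Bigg(
\prod_{1\le i<j\le k}\frac{(tX_j/X_i;q)_{\theta_{ik}}}{(qX_j/X_i;q)_{\theta_{ik}}}
\prod_{1\le i\le j<k}\frac{(qY_j/tX_i;q)_{\theta_{ik}}}{(Y_j/X_i;q)_{\theta_{ik}}}
\Bigg),
\end{equation}
where, in the $k$th factor, $X_i=z_{r+1-i}\,q^{-\sum_{a>k}\theta_{ia}}$ and
$Y_i=q^{-\theta_{ik}}X_i$. For $\ka\in Q$, let $\Gamma_\ka(z)$ be the sum of
the $c(\theta;z)$ with $\sum_{i<j}\theta_{ij}(\ep_{r+1-j}-\ep_{r+1-i})=\ka$.
In particular $\Gamma_0=1$, and $\Gamma_\ka=0$ for $\ka\notin Q^+$. Define
\begin{equation}\label{phi}
\vp(z;s)=\sum_{\ka\in Q^+}\vp_\ka(z)s^\ka,\qquad
\vp_\ka(z)=\Gamma_\ka(z)\prod_{\al>0}
\frac{(qz^\al;q)_\infty}{(qz^\al/t;q)_\infty}.
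\end{equation}
This is the function $\vp_r$ of \cite{NS}, with both sets of variables in
reverse order. We use the following results
\cite[Thms.~1.1, 1.3, 1.4 and 1.6]{NS}.

\begin{enumerate}
\item[(N1)] The product
$\vp(z;s)\prod_{\al>0}(qz^\al/t,qs^\al/t;q)_\infty$ is an entire function of
the variables $z^{\al_i}$ and $s^{\al_i}$, and is holomorphic in $t$.
\item[(N2)] We have $\vp(z;s)=\vp(s;z)$.
\item[(N3)] For $1\le k\le r$,
\begin{equation*}
t^{\binom k2}\sum_{|I|=k}A_I(z)\Big(\prod_{i\in I}t^{1-i}s_i\Big)
\vp(q^{\ep_I}z;s)=e_k(s)\,\vp(z;s).
\end{equation*}
For $s$ in general position, a power series in the $z^{\al_i}$ that solves
these equations is determined by its constant term.
\end{enumerate}

Since $|q/t|<1$, it follows from (N1) that \eqref{phi} converges when all
$|s^{\al_i}|<1$, and that $\vp_\ka(z)\prod_{\al>0}(qz^\al/t;q)_\infty$ is
holomorphic on $T$.

\subsection{The Jeffrey--Kirwan residue}

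Let $V\subset\R^r$ be an $n$-dimensional subspace spanned by roots. Let
$E\subset R\cap V$ lie in an open half-space, and let $\eta\in V$ lie in no
proper subspace of $V$ spanned by a subset of $E$. Consider germs
$h(u)=g(u)/\prod_{\al\in E}\ip\al u^{n_\al}$ at the origin of $V\otimes\C$,
with $g$ holomorphic. The Jeffrey--Kirwan residue $\JK_\eta$ is the linear
functional on these germs that depends only on the homogeneous component of
degree $-n$, vanishes if the roots in the denominator do not span $V$, and
satisfies
\begin{equation*}
\JK_\eta\frac1{\prod_{\al\in U}\ip\al u}=
\begin{cases}1&\text{if $\eta\in\cone(U)$,}\\0&\text{otherwise,}\end{cases}
\end{equation*}
for each basis $U\subset E$ of $V$. For $n=0$ it is evaluation. Its existence
is a theorem of Brion and Vergne \cite{BV}; see also \cite[Sec.~2]{SV}, where
it is written as a signed sum of iterated residues. No determinants appear,
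because all bases of $V$ consisting of roots generate the same lattice. Partial
fractions give the following property:
\begin{equation}\label{JKvanish}
\JK_\eta h=0\quad\text{if the roots in the denominator of $h$ generate a cone
missing $\eta$.}
\end{equation}

\section{Further properties of the Noumi--Shiraishi function}\label{sec:NS}

\subsection{Two symmetries}

Part (b) of the next lemma is the counterpart of a familiar relation between
Harish-Chandra series at resonant parameters, and of the conditions that define
Baker--Akhiezer functions (cf.\ \cite{CE}). We include a direct proof.

\begin{lemma}\label{lem:sym}
\textup{(a)} We have $\vp(z^*;s)=\vp(z;s^*)$.

\textup{(b)} Let $\al=\ep_i-\ep_j$ and $k\in\Z$. On the mirror $z^\al=q^k$,
\begin{equation}\label{refl}
\vp(\sigma_\al z;s)=(t^{j-i}s^\al)^k\,\vp(z;s).
\end{equation}
Hence $\vp_{\ka+k\al}(\sigma_\al z)=t^{k(j-i)}\vp_\ka(z)$ there, for all
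$\ka\in Q$.
\end{lemma}

\begin{proof}
(a) Let $J$ be the complement of $\{r+1-i:i\in I\}$. Then $A_I(z)=A_J(z^*)$
and $\vp((q^{\ep_I}z)^*;s)=\vp(q^{\ep_J}z^*;s)$. Therefore the $(r-k)$th
equation of (N3) at $(z^*,s)$, divided by $e_r(s)$, is the $k$th equation with
parameter $s^*$ for the function $z\mapsto\vp(z^*;s)$. By (N2), the constant
terms of the two sides in (a) are $\vp_0(s)$ and $\vp_0(s^*)$, which are equal.

(b) Fix a value of $\log q$, and choose $\nu$ with $q^{\nu_m}=t^{1-m}s_m$. For
$X\in\C^r$ put
\begin{equation*}
\psi(X)=q^{\ip\nu X}\vp(q^X;s),\qquad\chi(X)=\psi(X)-\psi(\sigma_\al X).
\end{equation*}
By (N3) and the symmetry of $\mathcal D_1$,
\begin{equation}\label{chi}
\sum_{m=1}^rA_{\{m\}}(q^X)\chi(X+\ep_m)=e_1(s)\chi(X).
\end{equation}
As $t\notin q^\Z$, the function $\chi$ has no pole along the hyperplanes
$h_k=\{X_i-X_j=k\}$. We have to show that it vanishes on them.

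On $h_0$ this is clear. Along $h_0$, the only singular coefficients in
\eqref{chi} are those with $m=i,j$, and their residues are opposite and
nonzero. So $\chi(X+\ep_i)=\chi(X+\ep_j)$ on $h_0$. These two values are also
opposite, because $\chi$ is antisymmetric. Thus $\chi=0$ on $h_1$. If $k\ge1$
and $\chi$ vanishes on $h_{k-1}$ and $h_k$, then the restriction of
\eqref{chi} to $h_k$ reads $A_{\{i\}}(q^X)\chi(X+\ep_i)=0$. Since $tq^k\ne1$,
we get $\chi=0$ on $h_{k+1}$. Negative $k$ follow by antisymmetry. The last
assertion is obtained by comparing coefficients in $s$.
\end{proof}

\subsection{A uniform bound for the coefficients}

Noumi and Shiraishi estimate \eqref{ctheta} on compact sets
\cite[Prop.~6.1]{NS}. We need a bound that has no exponential factor and that
persists when $z$ tends to infinity in any direction.

\begin{lemma}\label{lem:bound}
On a safe set, $c(\theta;z)$ is bounded uniformly in $\theta$ and $z$.
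Consequently $|\Gamma_\ka(z)|\le C(1+\|\ka\|)^{\binom r2}$ there.
\end{lemma}

\begin{proof}
Fix $i<k$, and write $x_j=\Log X_j$ and $y_j=\Log Y_j=x_j-\theta_{jk}$. Let
\begin{equation*}
\ell(v)=(x_i-v)_+-(y_i-v)_+
\end{equation*}
be the length of $[y_i,x_i]\cap[v,\infty)$. By \eqref{size}, the $(i,j)$
factor of the first inner product in \eqref{ctheta} is $O(|t/q|^{\ell(x_j)})$,
and for $j>i$ the $(i,j)$ factor of the second is $O(|t/q|^{-\ell(y_j)})$. The
latter bound also holds for $j=i$, where the factor equals
$(q/t)^{\theta_{ik}}(t;q)_{\theta_{ik}}/(q;q)_{\theta_{ik}}$. The total
exponent of $|t/q|$ belonging to the pair $(i,k)$ is therefore
\begin{equation*}
\big(\ell(x_k)-\ell(y_i)\big)+\sum_{i<j<k}\big(\ell(x_j)-\ell(y_j)\big).
\end{equation*}
Each bracket is at most $0$, because $\ell$ is nonincreasing, $y_j\le x_j$,
and $\ell(y_i)=\theta_{ik}$ is the maximum of $\ell$. Since $|t/q|>1$, the
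first claim follows. The second follows by counting the arrays $\theta$ that
belong to $\ka$.
\end{proof}

\section{The multilateral Macdonald functions}\label{sec:B}

\subsection{Definition}\label{ss:def}

For $\la\in\Z^r$, define $s_\la\in T$ and $E_\la$ by
\begin{equation*}
s_{\la,i}=q^{\la_i}\ba^{r-i}\ga^{1-i},\qquad
E_\la(z)=z^\la\prod_{\al>0}\frac{\vt(\ba z^{-\al})}{\vt(z^{-\al})}.
\end{equation*}
The \textit{multilateral Macdonald functions} are
\begin{subequations}\label{defB}
\begin{equation}
\B_\la(z)=\B_\la(z;\ba,\ga\,|\,q):=
S_\la(z)\prod_{\al>0}\frac{(s_\la^\al;q)_\infty}{(ts_\la^\al;q)_\infty},
\end{equation}
where
\begin{equation}
S_\la(z):=\sum_{w\in W}E_\la(wz)\,\vp(wz;s_\la).
\end{equation}
\end{subequations}
By \eqref{generic} and (N1), they are defined for all $\la\in\Z^r$. They are
symmetric, meromorphic on $T$, and homogeneous of degree $\sum_i\la_i$.

We put
\begin{equation*}
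a_\la=\la+\Log(\ba\ga)\,\rho,\qquad
d_\la=\min_i\ip{a_\la}{\al_i}=\Log(\ba\ga)+\min_i(\la_i-\la_{i+1}).
\end{equation*}
Then $|s_\la^\ka|=|q|^{\ip{a_\la}\ka}$ for $\ka\in Q$, and $d_{\la^*}=d_\la$.
If $d_\la>0$, we have the convergent expansion
\begin{equation}\label{expansion}
S_\la(z)=\sum_{w\in W}\sum_{\ka\in Q^+}b_{\la,\ka}(wz),\qquad
b_{\la,\ka}(z)=E_\la(z)\,s_\la^\ka\,\vp_\ka(z).
\end{equation}
With $c(z):=b_{0,0}(z)$, the weight \eqref{weight} can be written as
\begin{equation}\label{weight2}
\Delta(z)=\frac1{c(z)c(z^{-1})}
=\Pi(z)\prod_{\al\in R}\frac{(z^\al;q)_\infty}{\vt(\ba z^\al)},
\qquad\Pi(z)=\prod_{\al\in R}(qz^\al/t;q)_\infty.
\end{equation}

\subsection{Difference equations, Pieri formulae, and poles}

\begin{proposition}\label{prop:basic}
For $\la\in\Z^r$ and $s=s_\la$, we have $S_\la(z^{-1})=S_{\la^*}(z)$ and
\begin{gather}
\mathcal D_kS_\la=e_k(s)S_\la,\qquad1\le k\le r,\label{eigen}\\
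e_1(z^{\pm1})S_\la(z)=\sum_{i=1}^rp_i^\pm(\la)S_{\la\pm\ep_i}(z),\label{pieri}
\end{gather}
where
\begin{equation*}
p_i^\pm(\la)=\prod_{j>i}\frac{1-t^{\pm1}s_i/s_j}{1-s_i/s_j}
\prod_{j<i}\frac{1-t^{\mp1}s_j/s_i}{1-s_j/s_i}.
\end{equation*}
\end{proposition}

\begin{proof}
The first identity follows from Lemma~\ref{lem:sym}(a), since
$E_\la(z^*)=E_{\la^*}(z)$ and $s_{\la^*}$ is proportional to $s_\la^*$. By
\eqref{theta},
\begin{equation}\label{mult}
E_\la(q^{\ep_i}z)=q^{\la_i}\ba^{r+1-2i}E_\la(z)=t^{1-i}s_iE_\la(z).
\end{equation}
Together with (N3) this gives \eqref{eigen}. By (N2) and (N3),
\begin{equation*}
e_1(z)\vp(z;s)=\sum_it^{1-i}A_{\{i\}}(s)\,z_i\,\vp(z;q^{\ep_i}s).
\end{equation*}
We multiply by $E_\la(z)$ and symmetrize to get \eqref{pieri} with the upper
sign. The lower sign is obtained by the substitution
$(z,\la)\mapsto(z^{-1},\la^*)$.
\end{proof}

The terms of \eqref{defB} have poles on the mirrors. These cancel in the sum,
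and some of them already cancel in suitable partial sums.

\begin{proposition}\label{prop:poles}
\textup{(a)} The function $\Pi S_\la$ is holomorphic on $T$.

\textup{(b)} Let $d_\la>0$, $\xi\in\R^r$ and $M\in\R$. The finite sum
\begin{equation*}
S_\la^{\xi,M}(z)=\sum_{\substack{(w,\ka)\in W\times Q^+\\
\ip{a_\la}{w\xi+\ka}<M}}b_{\la,\ka}(wz)
\end{equation*}
is such that $\Pi S_\la^{\xi,M}$ has poles only on mirrors $H$ with
$\xi\notin\Log H$.
\end{proposition}

\begin{proof}
By (N1), after multiplication by $\Pi$ each term has at most simple poles, and
these lie on mirrors. Consider the mirror $H=\{z^\al=q^k\}$, where
$\al=\ep_i-\ep_j$. Write $z=q^{k\ep_i}z'$, so that
$\sigma_\al z=q^{k\ep_j}\sigma_\al z'$. By \eqref{mult},
\begin{equation*}
E_\la(z)+(t^{j-i}s_\la^\al)^kE_\la(\sigma_\al z)
=(t^{1-i}s_{\la,i})^k\big(E_\la(z')+E_\la(\sigma_\al z')\big).
\end{equation*}
The right-hand side is symmetric in $z_i'$ and $z_j'$ and has at most a simple
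pole along $z_i'=z_j'$. So it has no pole along $H$. By
Lemma~\ref{lem:sym}(b), the same then holds for
\begin{equation*}
E_\la(z)\vp(z;s_\la)+E_\la(\sigma_\al z)\vp(\sigma_\al z;s_\la)
\quad\text{and}\quad
b_{\la,\ka}(z)+b_{\la,\ka+k\al}(\sigma_\al z).
\end{equation*}
We apply this with $(wz,w\al)$ in place of $(z,\al)$. Pairing $w$ with
$w\sigma_\al$ proves (a). For (b), we use the involution
$(w,\ka)\mapsto(w\sigma_\al,\ka+kw\al)$ of $W\times Q$. If $\xi\in\Log H$,
that is, if $\ip\al\xi=k$, it preserves $w\xi+\ka$.
\end{proof}

In particular $\B_\la$ is holomorphic near $\T^r$. There it has a convergent
expansion in monomial orbit sums indexed by $\la+Q$, as was expected in
\cite[Sec.~10.3]{S}.

\subsection{Growth}\label{ss:growth}

Let $g(\xi)=\prod_{\al>0}|t|^{|\ip\al\xi|/2}$. This function is $W$-invariant
and even, and it changes by a bounded factor under bounded translations.

\begin{lemma}\label{lem:growth}
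On a safe set we have, with $\xi=\Log z$,
\begin{equation*}
|b_{\la,\ka}(z)|\le C(1+\|\ka\|)^{\binom r2}g(\xi)\,|q|^{\ip{a_\la}{\xi+\ka}},
\qquad|\Delta(z)A_I(z)|\le Cg(\xi)^{-2},
\end{equation*}
where $C$ does not depend on $\la$, $\ka$ or $z$.
\end{lemma}

\begin{proof}
By \eqref{theta} and \eqref{size}, with $v=\ip\al\xi$,
\begin{equation*}
\left|\frac{\vt(\ba z^{-\al})\,(qz^\al;q)_\infty}
{\vt(z^{-\al})\,(qz^\al/t;q)_\infty}\right|
\asymp|\ba|^v|t|^{(-v)_+}=|\ba\ga|^{v/2}|t|^{|v|/2}.
\end{equation*}
Hence $|c(z)|\asymp g(\xi)|\ba\ga|^{\ip\rho\xi}$. Now use
$b_{\la,\ka}(z)=c(z)z^\la s_\la^\ka\Gamma_\ka(z)$, Lemma~\ref{lem:bound},
formula \eqref{weight2}, and the boundedness of $A_I$ on safe sets.
\end{proof}

\subsection{Specializations}

For $r=2$ and $\al=\al_1$, the definition \eqref{ctheta} gives
\begin{equation*}
\sum_\ka\Gamma_\ka(z)s^\ka={}_2\phi_1\!\left[\begin{matrix}t,tz^\al\\
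qz^\al\end{matrix};q,qs^\al/t\right].
\end{equation*}
Thus Schlosser's two-term formula \cite[Eq.~(4.4b)]{S} says that, with
$n=\la_1-\la_2$,
\begin{equation}\label{rankone}
C_n\big((\zeta+\zeta^{-1})/2;\ba,\ga\,|\,q\big)=
\frac{(q,\ba,q\ga/\ba,\ga^2q^{n+1};q)_\infty}
{(q\ga,q\ga,q/\ba,\ba\ga q^n;q)_\infty}\,\B_\la(\zeta,\zeta^{-1}).
\end{equation}

Next we turn to $\ga=q^m$. For $m=0$ the following formula is a $c$-function
expansion of the kind studied in \cite{St2}.

\begin{proposition}\label{prop:mac}
Let $m\in\Z_{\ge0}$, and let $\la+2m\rho$ be dominant. With $t=\ba q^{-m}$, we
have the identity of meromorphic functions of $\ba$
\begin{equation*}
\B_\la(z;\ba,q^m\,|\,q)=\Big((-t)^{-m}q^{-\binom m2}\Big)^{\binom r2}
P_{\la+2m\rho}(z;q,t).
\end{equation*}
\end{proposition}

\begin{proof}
Applying \eqref{theta} to $\vt(q^mtz^{-\al})$ reduces the claim to $m=0$. Then
$\ba=t$, and we may assume that $|q|<|t|<1$ and that $q,t$ are
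multiplicatively independent. The factor $\vt(tz^{-\al})$ cancels the poles of
$\vp$, so $S_\la$ is holomorphic on $T$ by Proposition~\ref{prop:poles}(a).
For suitable $x$, the tori $\Log z=x+n$, $n\in\Z^r$, form a safe set, and
Lemma~\ref{lem:growth} gives $|S_\la|\le Ce^{C\|n\|}$ on them. By Cauchy's
estimates $S_\la$ is a Laurent polynomial, and by \eqref{eigen} it is a
multiple of $P_\la$.

To find the multiple, take $z=(1,t,\dots,t^{r-1})$. Here
$c(z)=\prod_{\al>0}(tz^{-\al};q)_\infty/(z^{-\al};q)_\infty$, so that
$c(wz)=0$ for $w\ne1$. Moreover $c(\theta;z)=0$ for $\theta\ne0$: if $k$ is
maximal such that some $\theta_{ik}$ is positive, then $tX_{i+1}/X_i=1$ in the
$k$th factor of \eqref{ctheta}. Hence $S_\la(z)=z^\la c(z)$ at this point, and
\eqref{eval} gives $\B_\la=P_\la$.
\end{proof}

\section{Residue aggregates}\label{sec:res}

\subsection{Flats and local terms}

A \textit{flat} is a nonempty intersection of walls, with $T$ itself included.
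On a flat $L$ the ratios $z_i/z_j$ are prescribed within the blocks of a set
partition, so $L$ is a coset of a connected subtorus. Let $V_L$ be the span of
the roots $\al$ for which $z^\al$ is constant on $L$. Then $\Log L$ is an
affine subspace parallel to $V_L^\perp$.

Let $E_L$ be the set of roots of the polar walls that contain $L$. As a
directed graph on $\{1,\dots,r\}$, it has no directed cycle, since such a cycle
would give $\ba^{-a}t^b\in q^\Z$ with $a,b\ge0$ and $0<a+b\le r$. Hence $E_L$
lies in an open half-space.

Given a \textit{base point} $x\in\R^r$, let $x_L$ be the point of $\Log L$
nearest to $x$, and put
\begin{equation*}
\eta_L=x_L-x\in V_L,\qquad K_L=\{z\in L:\Log z=x_L\}.
\end{equation*}
We call $x$ \textit{regular} if $x_L\ne x_{L'}$ for all flats
$L'\subsetneq L$. This excludes countably many proper affine subspaces. For
regular $x$, the compact set $K_L$ meets only those walls that contain $L$,
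and $\eta_L$ lies in no proper subspace of $V_L$ spanned by a subset of $E_L$.

The subspaces $\Log L$ are given by equations $\ip\al\xi=v$ with
$v\in\Z+\{0,-\Log\ba,\Log t\}$, and the projections onto the $V_L$ have
rational matrices. This yields the following finiteness property.
\begin{enumerate}
\item[(F)] For fixed $x$, the points $x_L$ fall into finitely many classes
modulo $\Z^r$, and each point of $\R^r$ lies in $\Log L$ for a bounded number
of flats $L$.
\end{enumerate}
In particular there are finitely many sets $K_L$ modulo $q^{\Z^r}$, and the
number of flats with $\|\eta_L\|\le n$ grows polynomially in $n$.

Let $\mathcal M$ be the space of meromorphic functions on $T$ whose poles lie
on polar walls. For $F\in\mathcal M$ and regular $x$, define
\begin{equation}\label{local}
J_L(F;x)=\int_{K_L}\JK_{\eta_L}\big[u\mapsto F(ze^{-u})\big]\rd z,
\qquad u\in V_L\otimes\C.
\end{equation}
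For $L=T$ this is the integral of $F$ over the torus $\Log z=x$. It vanishes
unless $E_L$ spans $V_L$ and $\eta_L\in\cone(E_L)$. If these two conditions
hold, $E_L$ is linearly independent, and the poles of $F$ are simple, then
\begin{equation}\label{simple}
J_L(F;x)=\int_{K_L}\Big(F(z)\prod_{\al\in E_L}(1-z^\al/a_\al)\Big)\Big|_L\rd z,
\end{equation}
where $a_\al$ is the value of $z^\al$ on $L$.

We call $F$ \textit{summable} if $\sum_L|J_L(F;x)|<\infty$ for every regular
$x$, and then we put
\begin{equation}\label{functional}
\mathfrak L(F)=\sum_LJ_L(F;x).
\end{equation}

\subsection{Independence of the base point}

\begin{proposition}\label{prop:base}
For summable $F$, the sum \eqref{functional} does not depend on the regular
point $x$. Moreover, for $n\in\Z^r$ the function $F(q^n\,\cdot\,)$ is summable
and $\mathfrak L(F(q^n\,\cdot\,))=\mathfrak L(F)$.
\end{proposition}

\begin{proof}
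The second assertion follows from the first, since
$J_L(F(q^n\,\cdot\,);x)=J_{q^nL}(F;x+n)$. For the first, it suffices to show
that the sum takes a single value at the regular points near an arbitrary
$x^0\in\R^r$.

\textit{Step 1: localization.}
Write $\pr_U$ for the orthogonal projection onto the span of a set $U$ of
roots. By (F), there is $\delta>0$ such that every point $\xi$ of the form
$x^0_L$ has the following two properties.
\begin{enumerate}
\item[(i)] If $H$ is a wall and $\xi\notin\Log H$, then $\Log H$ has distance
more than $2\delta$ from $\xi$.
\item[(ii)] Let $U$ be a linearly independent set of roots whose span contains
$\xi-x^0$, and let $\|x-x^0\|<\delta$. Then each nonzero coordinate of
$\xi-x^0$ in the basis $U$ has the same sign as the corresponding coordinate of
$\pr_U(\xi-x)$.
\end{enumerate}
For (ii), note that these coordinates are given by integral linear forms, and
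so they fall into finitely many classes modulo $\Z$.

Fix such a $\xi$, and let $\mathcal F$ be the finite set of flats with
$x^0_L=\xi$. By absolute convergence, it is enough to prove that
\begin{equation}\label{group}
\sum_{L\in\mathcal F}J_L(F;x)
\end{equation}
is the same for all regular $x$ with $\|x-x^0\|<\delta$.

\textit{Step 2: reduction to independent poles.}
For $L\in\mathcal F$, the set $K_L$ lies in the Reinhardt domain
$\|\Log z-\xi\|<2\delta$. By (i), on this domain $F$ is a holomorphic function
divided by finitely many factors $1-z^\al/a$, with $a\in\mathcal A$ and
$\ip\al\xi=\Log a$. The sum \eqref{group} is continuous in the numerator for
locally uniform convergence. So we may take the numerator to be a Laurent
polynomial.

Suppose that the roots of the distinct factors $1-y_e$ of the denominator are
linearly dependent. Then there is a relation $\prod_ey_e^{\pm1}=b$ among some
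of them. If $b\ne1$, these factors generate the unit ideal in the ring of
Laurent polynomials. If $b=1$, one of them lies in the ideal generated by the
others, which gives an identity $1=\sum_{e\ne e_0}f_e(1-y_e)/(1-y_{e_0})$ with
Laurent polynomials $f_e$. In either case, repeated multiplication by the
resulting expression for $1$ produces fractions with fewer distinct factors.
We may therefore assume that
\begin{equation*}
F=z^\nu\prod_{\al\in E}(1-y_\al)^{-n_\al},\qquad y_\al=z^\al/a_\al,
\end{equation*}
with $E$ linearly independent.

\textit{Step 3: evaluation.}
The set $E$ extends to a basis of $\Z^r$. So the $y_\al$ are part of a system
of monomial coordinates on $T$, in which $F$ is a product of functions of one
variable. If $F$ depends on one of the other coordinates, all $J_L(F;x)$
vanish. Otherwise $F=\prod_{\al\in E}F_\al(y_\al)$. Let $c_\al$ be the mean of
$F_\al$ over a circle of radius less than $1$, and let
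$r_\al=-\Res_{y=1}F_\al(y)/y$. The mean over a circle of radius greater than
$1$ is $c_\al-r_\al$.

Only the flats $L_U=\{y_\al=1\text{ for }\al\in U\}$, $U\subset E$, can
contribute. Put $v=\xi-x$. Then $\eta_{L_U}=\pr_Uv$. For $\al\notin U$, we
have $|y_\al|>1$ on $K_{L_U}$ exactly if $\ip\al{v-\pr_Uv}>0$. Writing
$[\,\cdot\,]$ for the indicator of a condition, we obtain
\begin{equation}\label{JLU}
J_{L_U}(F;x)=[\pr_Uv\in\cone(U)]\prod_{\al\in U}r_\al
\prod_{\al\in E\setminus U}\big(c_\al-[\ip\al{v-\pr_Uv}>0]\,r_\al\big).
\end{equation}
Here we used that the small factor $e^{-u}$ in \eqref{local} does not change
the circle means.

The flat $L_U$ belongs to $\mathcal F$ exactly if $\xi-x^0$ lies in the span
of $U$. If this never happens, \eqref{group} is zero. Otherwise
$\xi-x^0=\sum_{\al\in U_0}m_\al\al$ with all $m_\al\ne0$, and the condition is
$U\supset U_0$. If some $m_\al$ is negative, all terms vanish by (ii). Assume
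that all $m_\al$ are positive. We claim that \eqref{group} equals
$\prod_{\al\in U_0}r_\al\prod_{\al\notin U_0}c_\al$, which is independent of
$x$. On expanding \eqref{JLU}, the claim becomes
\begin{equation}\label{langlands}
\sum_{U_0\subset U\subset U'}(-1)^{|U'\setminus U|}\,[\pr_Uv\in\cone(U)]
\prod_{\al\in U'\setminus U}[\ip\al{v-\pr_Uv}>0]=0
\end{equation}
for $U_0\subsetneq U'\subset E$.

This is a form of Langlands' combinatorial lemma (cf.\ \cite[Sec.~6]{A}), and
we indicate a short proof. For $\al\in U'\setminus U_0$, let
$\al'=\al-\pr_{U_0}\al$. These vectors form a basis of a space $V'$. Let
$(\omega_\al)$ be the dual basis of $V'$, and let $v'$ be the projection of
$v$ to $V'$. Consider the continuous piecewise linear map
\begin{equation*}
\Phi:\R^{U'\setminus U_0}\to V',\qquad
\Phi(\tau)=\sum_{\tau_\al>0}\tau_\al\al'+\sum_{\tau_\al<0}|\tau_\al|\,\omega_\al.
\end{equation*}
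The two sums are orthogonal, so $\Phi$ is proper. On the open orthant where
$\tau_\al>0$ exactly for $\al\in U\setminus U_0$, its determinant with respect
to the basis $(\al')$ is $(-1)^{|U'\setminus U|}$ times a Gram determinant. By
(ii), the term $U$ in \eqref{langlands} is nonzero exactly if $v'$ lies in the
image of this orthant. Since $x$ is regular, $v'$ is not in the image of a
coordinate hyperplane. So the sum in \eqref{langlands} is the degree of $\Phi$.

Finally, $\Phi$ omits the value $-\sum_\al\omega_\al$. Indeed, pairing this
vector with the first sum shows that the first sum would have to vanish, and
the second sum has nonnegative coefficients. Hence the degree is zero.
\end{proof}

\section{Full orthogonality of the multilateral Macdonald functions}
\label{sec:orth}

\subsection{Convergence of the aggregates}

For $I\subset\{1,\dots,r\}$, possibly empty, put $\Delta_I=\Delta A_I$ and
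\begin{equation*}
G_I^{\la,\mu}(z)=\Delta_I(z)\,S_\la(q^{\ep_I}z)\,S_\mu(z).
\end{equation*}
By \eqref{weight2},
\begin{equation}\label{DeltaI}
\Delta_I(z)=Z(z)\,\Pi(z)\prod_{\al\in R}\frac1{\vt(\ba z^\al)}
\prod_{\ip\al{\ep_I}=1}(1-tz^\al),
\end{equation}
where
$Z(z)=\prod_{\al\in R}(z^\al;q)_\infty\big/\prod_{\ip\al{\ep_I}=1}(1-z^\al)$
is holomorphic and vanishes on every mirror. So $G_I^{\la,\mu}\in\mathcal M$,
by Proposition~\ref{prop:poles}(a). The next lemma says that a single term of
\eqref{expansion} sees only half of the polar walls.

\begin{lemma}\label{lem:half}
The poles of the two functions
\begin{equation*}
\frac{\Delta_I(z)\,b_{\la,\ka}(w(q^{\ep_I}z))}{\Pi(z)}
\qquad\text{and}\qquad
\frac{\Delta_I(z)\,b_{\mu,\ka}(wz)}{\Pi(q^{\ep_I}z)}
\end{equation*}
lie on polar walls whose root $\al$ satisfies $w\al>0$.
\end{lemma}

\begin{proof}
Up to a holomorphic factor, $b_{\la,\ka}(wz)$ equals
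\begin{equation*}
\prod_{w\al>0}\frac{\vt(\ba z^{-\al})}{\vt(z^{-\al})\,(qz^\al/t;q)_\infty}.
\end{equation*}
The zeros of the theta functions are not affected by the shift $q^{\ep_I}$. In
both functions, $Z$ cancels the poles on the mirrors, and the numerators
$\vt(\ba z^{-\al})$ cancel the theta functions in \eqref{DeltaI} that belong
to roots made negative by $w$. This settles the first function. In the second,
each root with $w\al<0$ still contributes
$(qz^\al/t;q)_\infty/(q^{1+\ip\al{\ep_I}}z^\al/t;q)_\infty$. This quotient is
holomorphic unless $\ip\al{\ep_I}=-1$. In that case it equals $1/(1-z^\al/t)$,
and it is cancelled by the factor $1-tz^{-\al}$ in \eqref{DeltaI}.
\end{proof}

\begin{proposition}\label{prop:decay}
Let $x$ be regular, and let $\varepsilon,d>0$. There are constants $C$ and $p$
such that, for all $I$, all $\la,\mu$ with $d_\la,d_\mu\ge d$, and all flats
$L$,
\begin{equation}\label{decay}
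|J_L(G_I^{\la,\mu};x)|\le C(1+N)^p(1+\|\eta_L\|)^p\,
|q|^{\frac12(d_\la+d_\mu)\|\eta_L\|-N(\|x\|+\|\ep_I\|+\varepsilon)},
\end{equation}
where $N=\|a_\la\|+\|a_\mu\|$. In particular, $G_I^{\la,\mu}$ is summable
whenever $d_\la,d_\mu>0$.
\end{proposition}

\begin{proof}
Write $\xi=x_L$ and $\eta=\eta_L$. By (F), we can choose $\varepsilon'>0$,
independent of $L$ and of $z^0\in K_L$, such that the polydisc
\begin{equation*}
\Omega=\{z^0e^{-u}:u\in\C^r,\ |u_i|\le\varepsilon'\}
\end{equation*}
meets only walls that contain $L$, and such that
$\|\Log z-\xi\|\le\varepsilon$ on $\Omega$. In $\Omega$ these walls are
hyperplanes $u_i=u_j$. So the torus $\Omega_0\subset\Omega$ given by
$|u_i|=i\varepsilon'/r$ meets no wall. By (F) again, the union of all these
tori is safe.

\textit{Step 1: the large terms have no residue.}
Put
\begin{equation*}
M_1=\tfrac12d_\la\|\eta\|-\|a_\la\|(\|x\|+\|\ep_I\|),\qquad
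M_2=\tfrac12d_\mu\|\eta\|-\|a_\mu\|\,\|x\|,
\end{equation*}
and split $S_\la=S_\la'+S_\la''$ and $S_\mu=S_\mu'+S_\mu''$, where
\begin{equation*}
S_\la'=S_\la^{\xi+\ep_I,M_1},\qquad S_\mu'=S_\mu^{\xi,M_2}.
\end{equation*}
By Proposition~\ref{prop:poles}, the functions $(\Pi S_\la'')(q^{\ep_I}z)$ and
$(\Pi S_\mu'')(z)$ are holomorphic on $\Omega$.

Suppose that $\eta$ lies in the cone generated by the roots $\al$ with
$w\al>0$. Then $w\eta=\sum_im_i\al_i$ with $m_i\ge0$, and so
\begin{equation*}
\ip{a_\la}{w\eta}\ge d_\la\sum_im_i\ge\tfrac12d_\la\|\eta\|.
\end{equation*}
It follows that $\ip{a_\la}{w(\xi+\ep_I)+\ka}\ge M_1$ for all $\ka\in Q^+$.
Thus such a $w$ does not occur in $S_\la'$. For the same reason it does not
occur in $S_\mu'$.

By Lemma~\ref{lem:half} and \eqref{JKvanish}, applied to each term of the
finite sums $S_\la'$ and $S_\mu'$, the two functions
\begin{equation*}
\Delta_I(z)S_\la'(q^{\ep_I}z)S_\mu(z)\qquad\text{and}\qquad
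\Delta_I(z)S_\la''(q^{\ep_I}z)S_\mu'(z)
\end{equation*}
have vanishing residue $\JK_\eta$ at $z^0$. So $G_I^{\la,\mu}$ has the same
residue as
\begin{equation*}
h(z)=\Delta_I(z)S_\la''(q^{\ep_I}z)S_\mu''(z).
\end{equation*}

\textit{Step 2: the remainder is small.}
The function $h(z^0e^{-u})\prod_{\al\in E_L}\ip\al u^2$ is holomorphic on
$\Omega$. The residue of $h$ is a linear combination of its Taylor
coefficients of bounded order, and only finitely many such combinations occur
as $L$ varies. Cauchy's formula on $\Omega_0$ therefore gives
\begin{equation*}
|\JK_\eta h|\le C\sup_{\Omega_0}|h|.
\end{equation*}
On $\Omega_0$, Lemma~\ref{lem:growth} yields
\begin{equation*}
|S_\mu''(z)|\le Cg(\xi)\,|q|^{-\varepsilon\|a_\mu\|}
\sum_{\ip{a_\mu}{w\xi+\ka}\ge M_2}(1+\|\ka\|)^{\binom r2}
|q|^{\ip{a_\mu}{w\xi+\ka}}.
\end{equation*}
If the exponent lies in $[M_2+n,M_2+n+1)$, then
\begin{equation*}
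\|\ka\|\le\frac2d\ip{a_\mu}\ka
\le\frac2d\big(n+1+|M_2|+\|a_\mu\|\,\|\xi\|\big).
\end{equation*}
Summing over $n\ge0$, we find that $|S_\mu''|$ is at most
$g(\xi)|q|^{M_2-\varepsilon\|a_\mu\|}$ times a polynomial in $N$ and
$\|\eta\|$. The same argument bounds $S_\la''(q^{\ep_I}z)$, with $M_1$ and
$a_\la$. Since $|\Delta_I|\le Cg(\xi)^{-2}$ on $\Omega_0$, the factors
$g(\xi)$ cancel, and \eqref{decay} follows. Summability is then a consequence
of (F).
\end{proof}

\subsection{The orthogonality relation}

Whenever $\Delta(z)f_1(z)f_2(z^{-1})$ is summable, we define
\begin{equation}\label{form}
\ip{f_1}{f_2}_{\ba,\ga}=\frac1{r!}\,
\mathfrak L\big(\Delta(z)f_1(z)f_2(z^{-1})\big).
\end{equation}
If $|\ba|\notin|q|^\Z$, the function
$F(z)=\Delta(z)\B_\la(z)\B_\mu(z^{-1})$ is holomorphic near $\T^r$. For $x$
near $0$, the form then takes the shape proposed in \cite[Sec.~10.3]{S}:
\begin{subequations}\label{split}
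\begin{equation}
\ip{\B_\la}{\B_\mu}_{\ba,\ga}=\frac1{r!}\int_{\T^r}
\B_\la(z)\B_\mu(z^{-1})\Delta(z)\rd z+\mathcal R_{\la,\mu},
\end{equation}
with the residue aggregate
\begin{equation}
\mathcal R_{\la,\mu}=\frac1{r!}\sum_{L\ne T}J_L(F;x).
\end{equation}
\end{subequations}
Finally, with $s_{ij}=q^{\la_i-\la_j}(\ba\ga)^{j-i}$, put
\begin{equation}\label{norm}
H_\la=\prod_{1\le i<j\le r}
\frac{(s_{ij},qs_{ij};q)_\infty}{(\ba s_{ij}/\ga,q\ga s_{ij}/\ba;q)_\infty}.
\end{equation}
By \eqref{generic}, this is finite and nonzero.

\begin{theorem}\label{thm:orth}
Let $r\ge2$, and let $(\ba,\ga)$ be generic with $|q\ga/\ba|<1$. Let
$\la,\mu\in\Z^r$ satisfy
\begin{equation}\label{range}
|\ba\ga q^{\la_i-\la_{i+1}}|<1\quad\text{and}\quad
|\ba\ga q^{\mu_i-\mu_{i+1}}|<1\qquad\text{for $1\le i<r$}.
\end{equation}
Then the series defining $\ip{\B_\la}{\B_\mu}_{\ba,\ga}$ converges absolutely,
its value is independent of the regular base point, and
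\begin{equation}\label{orth}
\ip{\B_\la}{\B_\mu}_{\ba,\ga}=H_\la\,\delta_{\la,\mu}.
\end{equation}
The operators $\mathcal D_1,\dots,\mathcal D_r$ are self-adjoint on the span
of these functions. If $|\ba\ga|<1$, all this applies to every pair of
dominant weights.
\end{theorem}

\begin{proof}
Condition \eqref{range} means that $d_\la,d_\mu>0$. Since
$S_\mu(z^{-1})=S_{\mu^*}(z)$, the first two assertions follow from
Propositions~\ref{prop:decay} and~\ref{prop:base}. We work with the $S_\la$
and drop the subscripts of the form.

\textit{Step 1: self-adjointness and orthogonality.}
The weight $\Delta$ is the product of Macdonald's weight
$\prod_{\al\in R}(z^\al;q)_\infty/(tz^\al;q)_\infty$ and the
$q^{\Z^r}$-invariant function $\prod_{\al\in R}\vt(tz^\al)/\vt(\ba z^\al)$.
From this one checks, one pair $i\in I$, $j\notin I$ at a time, that
$\Delta_I(q^{-\ep_I}z)=\Delta(z)A_I(z^{-1})$. Hence
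\begin{equation*}
G_I^{\la,\mu^*}(q^{-\ep_I}z)
=\Delta(z)S_\la(z)\,A_I(z^{-1})S_\mu(q^{\ep_I}z^{-1}).
\end{equation*}
By Propositions~\ref{prop:decay} and~\ref{prop:base}, the functional
$\mathfrak L$ takes the same value on this function as on $G_I^{\la,\mu^*}$.
Summation over $|I|=k$ gives
\begin{equation*}
\ip{\mathcal D_kS_\la}{S_\mu}=\ip{S_\la}{\mathcal D_kS_\mu}.
\end{equation*}
If $\ip{S_\la}{S_\mu}\ne0$, then by \eqref{eigen} the vector $s_\mu$ is a
permutation of $s_\la$. The entries of both vectors increase strictly in
modulus, so $\la=\mu$.

It remains to prove that $N_\la:=\ip{S_\la}{S_\la}$ equals
\begin{equation*}
n_\la:=\prod_{\al>0}
\frac{(ts_\la^\al,qs_\la^\al;q)_\infty}{(s_\la^\al,qs_\la^\al/t;q)_\infty},
\end{equation*}
which by \eqref{defB} is equivalent to the value \eqref{norm}.

\textit{Step 2: a recurrence for the norms.}
Assume that $d_\la>2$. Then all the weights $\la+\ep_j$ and $\la+\ep_i-\ep_j$
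satisfy \eqref{range}. By \eqref{form},
\begin{equation*}
\ip{e_1(z)S_\la}{S_{\la+\ep_i}}=\ip{S_\la}{e_1(z^{-1})S_{\la+\ep_i}}.
\end{equation*}
We insert \eqref{pieri} and use Step~1 to get
$p_i^+(\la)N_{\la+\ep_i}=p_i^-(\la+\ep_i)N_\la$. With $s_{ij}$ as in
\eqref{norm},
\begin{equation*}
\frac{p_i^-(\la+\ep_i)}{p_i^+(\la)}
=\prod_{j>i}\frac{(1-s_{ij})(1-qs_{ij}/t)}{(1-ts_{ij})(1-qs_{ij})}
\prod_{j<i}\frac{(1-s_{ji})(1-ts_{ji}/q)}{(1-s_{ji}/t)(1-s_{ji}/q)}
=\frac{n_{\la+\ep_i}}{n_\la}.
\end{equation*}
If we add $\ep_1,\ep_2,\dots,\ep_k$ in this order, the value of $d$ never
falls below $d_\la$. Hence $N_\la/n_\la$ is unchanged when $\la$ is replaced by
\begin{equation*}
\la^{(n)}=\la+n(r-1,r-2,\dots,0),\qquad n=1,2,\ldots.
\end{equation*}

\textit{Step 3: the limit $n\to\infty$.}
Assume in addition that $|\ba|\notin|q|^\Z$. Clearly $n_{\la^{(n)}}\to1$, and
we show that $N_{\la^{(n)}}\to1$. There is $\delta>0$ such that all the
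functions
\begin{equation*}
F_n(z)=\Delta(z)S_{\la^{(n)}}(z)S_{\la^{(n)}}(z^{-1})
\end{equation*}
are holomorphic for $\|\Log z\|<2\delta$. Take $\|x\|<\delta$. Then
$J_L(F_n;x)=0$ if $L\ne T$ and $\|\eta_L\|<\delta$.

To the other flats $L\ne T$ we apply \eqref{decay} with $I=\emptyset$. We have
$d_{\la^{(n)}}\ge n$, and $N\le C_0n$ for some $C_0$. If $x$ and $\varepsilon$
are chosen with $C_0(\|x\|+\varepsilon)\le\delta/2$, the exponent of $|q|$ in
\eqref{decay} is at least $n\|\eta_L\|/2$. By (F), it follows that
$\sum_{L\ne T}J_L(F_n;x)\to0$.

The term $J_T(F_n;x)$ is the integral of $F_n$ over $\T^r$. By (N1), the
quotient $\vp(z;s_{\la^{(n)}})/\vp_0(z)$ tends to $1$ uniformly on $\T^r$. The
quotients $c(vz)/c(wz)$, $v,w\in W$, are bounded there. So \eqref{weight2}
gives
\begin{equation*}
J_T(F_n;x)=\sum_{v,w\in W}\int_{\T^r}\frac{c(vz)}{c(wz)}\,
z^{v^{-1}\la^{(n)}-w^{-1}\la^{(n)}}\rd z+o(1).
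\end{equation*}
The terms with $v=w$ equal $1$, and the others tend to $0$ by the
Riemann--Lebesgue lemma. Thus $N_\la=n_\la$ if $d_\la>2$ and
$|\ba|\notin|q|^\Z$.

\textit{Step 4: continuation in $\ba$.}
Fix $t$ and $\la$, and let $\ba$ vary, with $\ga=\ba/t$. The values of $\ba$
for which $d_\la>0$ and $(\ba,\ga)$ is generic form a punctured disc minus a
discrete set. This set is connected, and Step~3 applies on a nonempty open
subset of it, because $d_\la\to\infty$ as $\ba\to0$. It therefore suffices to
show that $N_\la$ is holomorphic near each of its points $\ba_0$.

A flat is cut out by independent equations of the form $z^\al=q^k$,
$z^\al=q^k/\ba$ or $z^\al=q^kt$. A further wall contains it exactly if that
wall closes a cycle whose constants multiply to $1$. Such a product has the
form $q^k\ba^at^b$ with $|a|+|b|\le r$, and by \eqref{generic} it equals $1$
only for $k=a=b=0$. So the flats, their inclusions and the sets $E_L$ can be
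labelled independently of $\ba$.

The points $x_L$ move with $\ba$, uniformly in $L$. By (F), a base point that
is regular for $\ba_0$ stays regular nearby, and the tori $\Omega_0$ in the
proof of Proposition~\ref{prop:decay} stay uniformly away from the walls. So
\eqref{decay} holds uniformly near $\ba_0$. Each term $J_L$ is holomorphic in
$\ba$: its integrand is holomorphic in $\ba$ and in the free coordinates on
$L$, and by Cauchy's theorem the radii of integration can be kept fixed. Hence
$N_\la$ is holomorphic near $\ba_0$, and the proof is complete.
\end{proof}

\subsection{Arbitrary indices and special cases}

Outside the range \eqref{range} the aggregate can diverge, as happens already
for $r=2$ \cite[Sec.~7.1]{S}. As in that case, it is then defined by
meromorphic continuation.

\begin{corollary}\label{cor:all}
Let $\la,\mu\in\Z^r$ be arbitrary. Fix $\ba$ with $|\ba|\notin|q|^\Z$ and
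$\ba,\ba^2,\dots,\ba^r\notin q^\Z$. The aggregate $\mathcal R_{\la,\mu}$
converges absolutely for all sufficiently small $\ga$ such that $(\ba,\ga)$ is
generic, and it extends to a meromorphic function on $0<|\ga|<|\ba/q|$. This
extension satisfies
\begin{equation}\label{orthall}
\frac1{r!}\int_{\T^r}\B_\la(z)\B_\mu(z^{-1})\Delta(z)\rd z
+\mathcal R_{\la,\mu}=H_\la\,\delta_{\la,\mu}.
\end{equation}
\end{corollary}

\begin{proof}
For small $\ga$, condition \eqref{range} holds, and \eqref{orthall} is
Theorem~\ref{thm:orth}. By (N1), the product of $\B_\la$ with a suitable
nonzero holomorphic function of $\ga$ is jointly holomorphic in $\ga$ and in
$z$ near $\T^r$; the simple poles on $z_i=z_j$ cancel by symmetry. So the
integral in \eqref{orthall} is meromorphic on $0<|\ga|<|\ba/q|$. The same is
true of $H_\la$.
\end{proof}

\begin{remark}[Two variables]
Let $r=2$ and $\la_1+\la_2=\mu_1+\mu_2$. Then $F$ in \eqref{split} is a
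function of $y=z_1/z_2$, invariant under $y\mapsto1/y$. The contributing flats
$L\ne T$ are the walls $y^{\pm1}=q^k/\ba$ with $|q^k/\ba|<1$, and
\eqref{simple} gives
\begin{equation*}
\mathcal R_{\la,\mu}=\sum_{k:\,|\ba q^{-k}|>1}\;
\Res_{y=\ba q^{-k}}\frac{F(y)}y.
\end{equation*}
For $|q|<|\ba|<1$ the sum runs over $k\ge1$. Under \eqref{rankone} it becomes
the aggregate $M^{(1)}_{m,n}$ of \cite{S}, and \eqref{orthall} becomes the
first relation of \cite[Thm.~7.1]{S}. The other two-factor relation and the
four-factor relation are deduced from the first one in \cite{S}. For other
values of $|\ba|$, the lower limit of summation in $M^{(1)}_{m,n}$ has to be
adjusted as in the display above.
\end{remark}

\begin{remark}[Three variables]
The poles of $F$ are simple for every $r$. For $r=3$ each set $E_L$ is
linearly independent, since a triangle would give $\ba^at^b\in q^\Z$ with
$a+b$ odd. So all local terms are given by \eqref{simple}, and the aggregate
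consists of integrals over two-dimensional tori and over circles. Modulo
scalars, these are circles and points. For $r\ge4$ dependent sets $E_L$ occur,
for instance on the flat through $(1,\ba,t^{-1},\ba t^{-1})$. This is the
reason for using the Jeffrey--Kirwan residue.
\end{remark}

\begin{remark}[The polynomial case]
At $\ga=q^m$, the weight $\Delta$ is Macdonald's weight for $t=\ba q^{-m}$,
multiplied by $(t^{2m}q^{m(m-1)})^{\binom r2}$. This factor cancels the square
of the constant in Proposition~\ref{prop:mac}. Moreover $H_\la$ becomes
Macdonald's norm \cite[Ch.~VI, Sec.~9, Ex.~1]{Mac} of $P_{\la+2m\rho}$. Thus
\eqref{orthall} specializes to Macdonald's orthogonality relation, continued
analytically in $t$, as predicted in \cite[Sec.~10.3]{S}.
\end{remark}

\section{Outlook}\label{sec:outlook}

The form \eqref{form} is complex bilinear, and we make no claim about its
positivity. Neither do we claim that the $\B_\la$ are complete. The rank-one
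theory of Koelink and Stokman \cite{KS} suggests that they make up the discrete
part of a transform which also has a continuous spectrum.

We have defined $\B_\la$ by a sum of $r!$ unilateral series. It would be
interesting to express it as one multilateral series over Gelfand--Tsetlin
arrays. For $r\ge3$, the one-row series of \cite[Sec.~10.2]{S} does not belong
to our family. At $\ga=q^m$ it gives the Macdonald polynomial of index
$(n,0,\dots,0)+m(r-1,-1,\dots,-1)$, whereas our shift is $2m\rho$. Whether it
is part of a second orthogonal family remains open.

Finally, Section~\ref{sec:res} uses little that is special to type $A$. For
other root systems, the main missing ingredient appears to be a substitute for
Lemma~\ref{lem:bound}, whose proof rests on the explicit formula
\eqref{ctheta}.

\end{document}
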